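# A short proof of the semi-classical expansion of the Dirac vacuum energy in a scalar field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lampart and Lewin used semi-classical pseudo-differential calculus to expand, to all orders, the regularised energy of the Dirac vacuum in a slowly varying scalar field. We give an elementary proof. The rescaled energy is a smooth function of the semi-classical parameter up to $\varepsilon=0$, and the expansion is its Taylor series. Smoothness follows from one identity: the $\varepsilon$-derivative of a normalised trace of a product of operators $f(x)g(-i\varepsilon\nabla)$ is a finite sum of traces of the same kind. The proof needs weaker hypotheses and shows that all odd orders vanish. We also correct a factor 2 in the leading coefficient.

## 1. The result

Let $P=-i\nabla$, and let $\alpha_1,\alpha_2,\alpha_3,\beta$ be anticommuting Hermitian $4\times4$ matrices with square $1$. For bounded real $\phi$, the operator
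$$D_\phi=\alpha\cdot P+\beta(1+\phi)$$
is self-adjoint on $H^1(\mathbb R^3,\mathbb C^4)$. For a function $h$ of a real variable $s$, write
$$\mathcal T h=h(1)-\sum_{j=0}^4\frac{h^{(j)}(0)}{j!}.$$
The regularised vacuum energy of [LL] and its rescaled version are
$$\mathcal E_{\rm vac}(\phi)=-\tfrac12\operatorname{Tr}\mathcal T|D_{s\phi}|,\qquad F(\varepsilon)=\varepsilon^3\,\mathcal E_{\rm vac}\big(\phi(\varepsilon\,\cdot)\big).\tag{1}$$
We take the $s$-derivatives in the sense of quadratic forms on $H^1$. Derivatives in a stronger sense, as in [LL], necessarily give the same operator. Finally, put
$$\mathcal V(t)=-\frac1{8\pi^2}\Big[(1+t)^4\log|1+t|-t-\frac72t^2-\frac{13}3t^3-\frac{25}{12}t^4\Big],\tag{2}$$
extended by continuity to $t=-1$.

**Theorem.** *Let $N\ge0$. Let $\phi$ be real, with $\|\phi\|_\infty<1$ and $\partial^a\phi\in L^5\cap L^\infty(\mathbb R^3)$ for $|a|\le N$. Then the operator in (1) is trace class, and $F$ extends to a $C^N$ function on $[0,\infty)$ whose derivatives of order at most $N$ are bounded. For $0\le k\le N$,*
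$$\frac{F^{(k)}(0)}{k!}=\int_{\mathbb R^3}\mathcal V_k(\phi)(x)\,dx,$$
*where the integrable density $\mathcal V_k(\phi)(x)$, given by (12) below, depends only on the values $\partial^a\phi(x)$ with $|a|\le k$. Moreover,*
$$\mathcal V_0(\phi)(x)=\mathcal V(\phi(x)),\qquad \mathcal V_k(\phi)=0\quad\text{for all odd }k.$$

Lampart and Lewin assume that $\phi$ is smooth, that $|\phi|<1$, and that $|\partial^a\phi(x)|\le c_a(1+|x|^2)^{-(1+|a|)/2}$ for all $a$. Such a field satisfies our hypotheses for every $N$. Taylor's formula then gives
$$\varepsilon^3\mathcal E_{\rm vac}\big(\phi(\varepsilon\,\cdot)\big)=\int_{\mathbb R^3}\sum_{k=0}^n\varepsilon^k\mathcal V_k(\phi)(x)\,dx+O(\varepsilon^{n+1})\qquad\text{for every }n\ge 0 .$$
This is their all-orders result [LL, Theorem 3.1]. The case $n=0$ contains their main theorem [LL, Theorem 1.1].

**The constant.** The arXiv version of [LL] has $1/(4\pi^2)$ where (2) has $1/(8\pi^2)$. The difference comes from a slip in summing a series. Up to a polynomial in $\phi$, the computation in the proof of [LL, Theorem 3.1] leads to $-S(u)/(8\pi^2)$, where
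$$S(u)=\sum_{j\ge3}\frac{(-1)^{j+1}u^j}{j(j-1)(j-2)},\qquad u=2\phi+\phi^2 .$$
Since $S'''(u)=1/(1+u)$, this sum equals $\frac12(1+u)^2\log(1+u)=(1+\phi)^4\log(1+\phi)$ up to a polynomial. Twice that value is printed there.

The constant $1/(4\pi^2)$ is correct for two Dirac fields, the proton and the neutron, where every trace is doubled. Indeed, the nuclear physics formula has prefactor $\gamma/(16\pi^2)$, with $\gamma$ the spin–isospin degeneracy [M]. The one-field constant in (2) agrees with [BSS, (4.13)].

### Previous work and what is new

The potential (2) was computed for constant fields by Lee and Wick [LW], Chin [C], and Serot and Walecka [SW]. The only earlier proof of the limit or of the expansion that I know of is in [LL]. Gravejat, Lewin and Séré [GLS] later treated a magnetic analogue to leading order.

The proof in [LL] starts from a resolvent formula for $|D_\phi|$, a Neumann series and the Kato–Seiler–Simon inequality. We keep this starting point and prove what we need of it in Section 2. From there, [LL] uses:

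- a matrix-valued Weyl calculus with a parameter, including the Moyal product;
- the pseudo-differential nature of resolvents, and a holomorphic functional calculus;
- the Calderón–Vaillancourt theorem and a trace-class criterion for symbols;
- separate commutator estimates for the orders 1 to 4, and a computation showing $\mathcal V_1=0$.

Here all of this is replaced by identity (6) and a parity argument, which treat every order at once. No result of [LL] is used. As by-products, the weighted decay assumptions disappear, the limit needs no derivative of $\phi$, and all odd densities vanish. Section 5, which is not needed for the Theorem, shows that the limit also holds without the condition $\|\phi\|_\infty<1$.

The momentum-space formula (7) is the usual one-loop Feynman integral. Expanding it formally in the external momenta is a standard method in physics; see for example [BSS, §4]. Studying a trace through traces of powers is also classical in the theory of Szegő-type limits [KMS]. The point of the present proof is to recognise each derivative of (7) as another operator trace. A single Schatten-norm bound then controls all derivatives and sums the series on the whole range $\|\phi\|_\infty<1$.

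### Tools

We write $\operatorname{tr}$ and $|\cdot|$ for the trace and operator norm of a matrix, $\|\cdot\|_n$ for the $L^n(\mathbb R^3)$ norm, and $\mathfrak S_n$ for the Schatten classes. Directly after $\mathcal T$, and in Lemma 1, $|\cdot|$ denotes the absolute value of a self-adjoint operator.

We use two standard inequalities [S, Theorems 2.8 and 4.1]. Hölder's inequality is
$$\|K_1\cdots K_n\|_{\mathfrak S_1}\le\prod_j\|K_j\|_{\mathfrak S_n}.$$
The Kato–Seiler–Simon inequality, for scalar functions and $n\geq 2$, is
$$\|f(x)g(P)\|_{\mathfrak S_n(L^2(\mathbb R^3))}\le(2\pi)^{-3/n}\|f\|_n\|g\|_n .$$
A $4\times4$ matrix function $g$ is the scalar $|g|$ times a matrix function of norm at most 1. Hence, for bounded scalar $f_j\in L^n$, bounded matrix-valued $g_j\in L^n$ and $\varepsilon>0$,
$$(2\pi\varepsilon)^3\,\big\|f_1(x)g_1(\varepsilon P)\cdots f_n(x)g_n(\varepsilon P)\big\|_{\mathfrak S_1}\le4\prod_{j=1}^n\|f_j\|_n\|g_j\|_n.\tag{3}$$

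## 2. The resolvent formula

**Lemma 1.** *Let $A$ be self-adjoint with $A^2\ge1$, let $B$ be bounded and self-adjoint, and put $R_\omega=(A+i\omega)^{-1}$. Then, as quadratic forms on $\operatorname{Dom}A$,*
$$-\tfrac12\mathcal T|A+sB|=-\frac1{2\pi}\int_{\mathbb R}i\omega\,(A+B+i\omega)^{-1}(BR_\omega)^5\,d\omega .\tag{4}$$
*If $\|B\|<1$, the right side equals*
$$\frac1{2\pi}\sum_{n\ge5}(-1)^n\int_{\mathbb R}i\omega\,R_\omega(BR_\omega)^n\,d\omega.\tag{5}$$

*Proof.* Put $A_s=A+sB$ and fix $u\in\operatorname{Dom}A$. We have $|\lambda|=\frac1\pi\int_{\mathbb R}\lambda^2(\lambda^2+\omega^2)^{-1}d\omega$ for real $\lambda$. For real $s$, the spectral theorem therefore gives
$$\langle u,|A_s|u\rangle=\frac1\pi\int_{\mathbb R}\big\langle A_{\bar s}u,\,(A_s-i\omega)^{-1}(A_s+i\omega)^{-1}A_su\big\rangle\,d\omega .$$
For complex $s$ with $|s|\,\|B\|<\frac12$, the Neumann series gives $\|(A_s\pm i\omega)^{-1}\|\le2(1+\omega^2)^{-1/2}$. On this disc the integrand is holomorphic in $s$ and uniformly $O((1+\omega^2)^{-1})$. So the derivatives at $s=0$ exist, and $\mathcal T$ can be taken under the integral.

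For $\omega\ne0$,
$$\frac{A_s^2}{A_s^2+\omega^2}=1-\frac{i\omega}2(A_s+i\omega)^{-1}+\frac{i\omega}2(A_s-i\omega)^{-1}.$$
We have $\mathcal T1=0$, and five iterations of the resolvent identity give
$$\mathcal T(A_s+i\omega)^{-1}=-(A+B+i\omega)^{-1}(BR_\omega)^5 .$$
After multiplication by $\omega$, this operator has norm at most $\|B\|^5(1+\omega^2)^{-5/2}$. The two resolvent terms can therefore be integrated separately, and they contribute equally by $\omega\mapsto-\omega$. This proves (4).

If $\|B\|<1$, inserting $(A+B+i\omega)^{-1}=R_\omega\sum_{j\ge0}(-BR_\omega)^j$ gives (5). ∎

## 3. The derivative of a loop is a sum of loops

Let $n\ge2$ and let $f_j,g_j$ be as in (3). Define the *loop* $\tau_\varepsilon=\tau_\varepsilon(f_1,g_1,\dots,f_n,g_n)$ by
$$\tau_\varepsilon=(2\pi\varepsilon)^3\operatorname{Tr}\big[f_1(x)g_1(\varepsilon P)\cdots f_n(x)g_n(\varepsilon P)\big]\qquad(\varepsilon>0),$$
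$$\tau_0=\int f_1\cdots f_n\,dx\,\int\operatorname{tr}(g_1\cdots g_n)\,dp .$$

**Lemma 2.** *The function $\varepsilon\mapsto\tau_\varepsilon$ is continuous on $[0,\infty)$, and $|\tau_\varepsilon|\le4\prod_j\|f_j\|_n\|g_j\|_n$. If all $\nabla f_j$ and $\nabla g_j$ also lie in $L^n\cap L^\infty$, then it is $C^1$ on $[0,\infty)$, and*
$$\frac{d\tau_\varepsilon}{d\varepsilon}=-i\sum_{1\le j<l\le n}\ \sum_{\mu=1}^3\tau_\varepsilon(\dots,\partial_\mu g_j,\dots,\partial_\mu f_l,\dots),\tag{6}$$
*where only the entries $g_j$ and $f_l$ are changed.*

*Proof.* The bound is (3) for $\varepsilon>0$, and Hölder's inequality for functions for $\varepsilon=0$.

Suppose first that all entries are Schwartz functions, and write $f(x)=\int e^{i\xi\cdot x}\hat f(\xi)\,d\xi$. In momentum space, $f(x)g(\varepsilon P)$ is a Hilbert–Schmidt operator with kernel $\hat f(q-q')g(\varepsilon q')$. So, for $\varepsilon>0$ and with $q_0=q_n$,
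$$\tau_\varepsilon=(2\pi\varepsilon)^3\int\prod_{l=1}^n\hat f_l(q_{l-1}-q_l)\ \operatorname{tr}\big[g_1(\varepsilon q_1)\cdots g_n(\varepsilon q_n)\big]\,dq_1\cdots dq_n .$$
Substitute $p=\varepsilon q_n$ and $\xi_l=q_{l-1}-q_l$, so that $\xi_1=-(\xi_2+\dots+\xi_n)$. The factor $\varepsilon^3$ cancels:
$$\tau_\varepsilon=(2\pi)^3\int\prod_{l=1}^n\hat f_l(\xi_l)\ \operatorname{tr}\prod_{j=1}^ng_j\Big(p+\varepsilon\sum_{l>j}\xi_l\Big)\,dp\,d\xi_2\cdots d\xi_n .\tag{7}$$
This also holds at $\varepsilon=0$, because $(2\pi)^3(\hat f_1*\dots*\hat f_n)(0)=\int f_1\cdots f_n$.

The factor $g_n(p)\prod_{l\ge2}\hat f_l(\xi_l)$ is independent of $\varepsilon$ and decays rapidly in all integration variables. We may therefore differentiate (7) under the integral, for all $\varepsilon\geq0$. Differentiating $g_j$ produces $\sum_{l>j}\xi_l\cdot\nabla g_j$, and $\xi\hat f_l(\xi)$ is the Fourier transform of $-i\nabla f_l$. This is (6).

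In general, approximate each entry in $L^n$ by Schwartz functions. By multilinearity and the bound, the loops converge uniformly on $[0,\infty)$, so $\tau_\varepsilon$ is continuous. Under the additional hypothesis, approximate in $W^{1,n}$. Then the right sides of (6) also converge uniformly, so the limit is $C^1$ and satisfies (6). ∎

## 4. Proof of the Theorem

For $p\in\mathbb R^3$ and $\omega\in\mathbb R$, put
$$r(p)=(\alpha\cdot p+\beta+i\omega)^{-1},\qquad w(p)=|r(p)|=(1+|p|^2+\omega^2)^{-1/2}.$$
For $n\ge5$, put
$$g_1=\dots=g_{n-1}=\beta r,\qquad g_n=i\omega\beta r^2,\qquad \tau^{n,\omega}_\varepsilon=\tau_\varepsilon(\phi,g_1,\dots,\phi,g_n).$$
Fix $\theta$ with $\|\phi\|_\infty<\theta<1$. Constants $C$ may depend on $\phi$, $N$ and $\theta$, but not on $n$, $\omega$ or $\varepsilon$.

**Step 1: one estimate.** Suppose the multi-indices $a_j,b_j$ satisfy $\sum_j|a_j|=\sum_j|b_j|=k\le N$. We claim that
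$$\prod_{j=1}^n\|\partial^{a_j}\phi\|_n\,\|\partial^{b_j}g_j\|_n\le C\,\theta^n\|w\|_n^n\le\frac{C\,\theta^n}{1+\omega^2}.\tag{8}$$

The inequality $\|f\|_n\le\|f\|_5^{5/n}\|f\|_\infty^{1-5/n}$ shows that $\|\partial^a\phi\|_n$ is bounded in $n\ge5$, and that $\|\phi\|_n\le\theta$ for large $n$. From $\partial_\mu r=-r\alpha_\mu r$, $w\le1$ and $|\omega|w\le1$ we get $|\partial^bg_j|\le C_bw$, with $C_0=1$. At most $k$ of the $a_j$ and at most $k$ of the $b_j$ are nonzero, so the first inequality in (8) follows. The second follows from
$$\|w\|_n^n\le\int w^5\,dp=\frac{4\pi}{3(1+\omega^2)}.$$

**Step 2: $F$ is a sum of loops.** A unitary dilation turns $D_{s\phi(\varepsilon\cdot)}$ into $A+sB$, where $A=\varepsilon\alpha\cdot P+\beta$ and $B=\beta\phi$. Lemma 1 applies, with $R_\omega=r(\varepsilon P)$. By (3) and the bounds of Step 1,
$$\|\omega R_\omega(BR_\omega)^n\|_{\mathfrak S_1}\le4(2\pi\varepsilon)^{-3}\|\phi\|_n^n\|w\|_n^n\le\frac{C\varepsilon^{-3}\theta^n}{1+\omega^2}.$$
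Thus (5) converges absolutely in trace norm, and the operator in (1) is trace class. Taking the trace and moving $i\omega R_\omega$ to the right end by cyclicity gives
$$F(\varepsilon)=\frac1{(2\pi)^4}\sum_{n\ge5}(-1)^n\int_{\mathbb R}\tau^{n,\omega}_\varepsilon\,d\omega .\tag{9}$$
We use the same formula to define $F(0)$.

**Step 3: $F$ is $C^N$.** Applying (6) $k$ times, with $k\le N$, gives
$$\frac{d^k\tau_\varepsilon^{n,\omega}}{d\varepsilon^k}=(-i)^k\sum_{(a,b)\in I_{n,k}}\tau_\varepsilon\big(\partial^{a_1}\phi,\partial^{b_1}g_1,\dots,\partial^{a_n}\phi,\partial^{b_n}g_n\big).\tag{10}$$
Here $I_{n,k}$ is a list, with repetitions, that depends only on $n$ and $k$. It has at most $(3n^2)^k$ entries, each with $\sum_j|a_j|=\sum_j|b_j|=k$. By Lemma 2 and (8), the function (10) is continuous on $[0,\infty)$ and satisfies
$$\sup_{\varepsilon\ge0}\Big|\frac{d^k\tau_\varepsilon^{n,\omega}}{d\varepsilon^k}\Big|\le\frac{C\,n^{2k}\theta^n}{1+\omega^2}.\tag{11}$$
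The right side is summable in $n$ and integrable in $\omega$. Hence (9) can be differentiated term by term $N$ times on $[0,\infty)$, and the derivatives are continuous and bounded.

**Step 4: the coefficients are local, and the odd ones vanish.** Set $\varepsilon=0$ in (10) and use the definition of $\tau_0$. This gives $F^{(k)}(0)/k!=\int\mathcal V_k(\phi)\,dx$, where
$$\mathcal V_k(\phi)(x)=\frac{(-i)^k}{(2\pi)^4k!}\sum_{n\ge5}(-1)^n\sum_{(a,b)\in I_{n,k}}c_{n,b}\prod_{j=1}^n\partial^{a_j}\phi(x),\tag{12}$$
$$c_{n,b}=\int_{\mathbb R^4}\operatorname{tr}\big[\partial^{b_1}g_1\cdots\partial^{b_n}g_n\big]\,dp\,d\omega .$$
By the bounds of Step 1, $|c_{n,b}|\le C$, and the product in (12) is at most $C\theta^n$ in both $L^1$ and $L^\infty$. So the series converges absolutely in both spaces. It involves only the derivatives of $\phi$ at $x$ of order at most $k$.

Since $\beta$ anticommutes with each $\alpha_\mu$, we have $r(-p)=\beta r(p)\beta$. Hence
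$$(\partial^bg_j)(-p)=(-1)^{|b|}\,\beta\,(\partial^bg_j)(p)\,\beta .$$
The integrand of $c_{n,b}$ therefore has parity $(-1)^k$ in $p$, and $\mathcal V_k=0$ for odd $k$.

**Step 5: the leading term.** Let $t=\phi(x)$. For $k=0$, formula (12) reads
$$\mathcal V_0(\phi)(x)=\int_{\mathbb R^3}\operatorname{tr}\Big[\frac1{2\pi}\sum_{n\ge5}(-1)^n\int_{\mathbb R}i\omega\,r\,(t\beta r)^n\,d\omega\Big]\frac{dp}{(2\pi)^3}.$$
The bracket is (5) for the matrices $A=\alpha\cdot p+\beta$ and $B=t\beta$. Put $m=1+st$. Since $(\alpha\cdot p+\beta m)^2=|p|^2+m^2$, Lemma 1 gives $\mathcal V_0(\phi)(x)=W(t)$, where
$$W(t):=-\frac12\int_{\mathbb R^3}\operatorname{tr}\mathcal T|\alpha\cdot p+\beta m|\,\frac{dp}{(2\pi)^3}=-\frac1{\pi^2}\lim_{\Lambda\to\infty}\mathcal T\int_0^\Lambda\rho^2\sqrt{\rho^2+m^2}\,d\rho .\tag{13}$$
The last integral is elementary:
$$8\int_0^\Lambda\rho^2\sqrt{\rho^2+m^2}\,d\rho=m^4\log|m|-m^4\log\Lambda+\Lambda^4H(m^2/\Lambda^2),$$
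where $H(y)=(2+y)\sqrt{1+y}-y^2\log(1+\sqrt{1+y})$ is analytic near $0$.

The operation $\mathcal T$ annihilates $1$, $m^2$ and $m^4$, because they are polynomials in $s$ of degree at most 4. What remains of the last two terms has the form $\mathcal T[\Lambda^{-2}m^6\tilde H(m^2/\Lambda^2)]$ with $\tilde H$ analytic near $0$, and this tends to $0$ as $\Lambda\to\infty$. Therefore
$$W(t)=-\frac1{8\pi^2}\,\mathcal T\big[(1+st)^4\log|1+st|\big]=\mathcal V(t).$$
This completes the proof. ∎

## 5. Complement: the limit needs no size condition

The evaluation of (13) is valid for every real $t$. Analytic continuation in the spectral parameter now extends the limit to large fields, including those for which the mass $1+\phi$ changes sign.

**Proposition.** *For every real $\phi\in L^5\cap L^\infty(\mathbb R^3)$, the operator in (1) is trace class, and $F(\varepsilon)\to\int\mathcal V(\phi(x))\,dx$ as $\varepsilon\to0$.*

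*Proof.* Take $A$ and $B$ as in Step 2. For $z\in\mathbb C\setminus\mathbb R$ and $\varepsilon>0$, put
$$G_\varepsilon(z)=(2\pi\varepsilon)^3\operatorname{Tr}\big[(A+B+z)^{-1}\big(B(A+z)^{-1}\big)^5\big].$$
Define $G_0(z)$ as $\iint\operatorname{tr}[\cdots]\,dx\,dp$, with $A$ and $B$ replaced by the matrices $\alpha\cdot p+\beta$ and $\beta\phi(x)$. These functions are holomorphic in $z$. By (3) for $\varepsilon>0$, and directly for $\varepsilon=0$, they satisfy the locally uniform bound
$$|G_\varepsilon(z)|\le4\,|\operatorname{Im}z|^{-1}\,\|\phi\|_5^5\,\big\|(\alpha\cdot p+\beta+z)^{-1}\big\|_5^5 .$$
In particular, $|\omega G_\varepsilon(i\omega)|\le C(1+\omega^2)^{-1}$. For $\varepsilon>0$ the same bounds hold with the trace norm in place of the trace. So (4) converges in trace norm, and
$$F(\varepsilon)=-\frac1{(2\pi)^4}\int_{\mathbb R}i\omega\,G_\varepsilon(i\omega)\,d\omega .$$

For $|\omega|>\|\phi\|_\infty$ and $\varepsilon\ge0$, the Neumann series gives
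$$-i\omega\,G_\varepsilon(i\omega)=\sum_{n\ge5}(-1)^n\tau_\varepsilon^{n,\omega}.$$
By Lemma 2, the terms are continuous in $\varepsilon$ and bounded by $4\|\phi\|_n^n\|w\|_n^n\le C(\|\phi\|_\infty/|\omega|)^{n-5}$. Hence $G_\varepsilon(i\omega)\to G_0(i\omega)$ for these $\omega$. Vitali's convergence theorem, applied in each half-plane, extends this to all $\omega\neq0$.

By dominated convergence,
$$F(\varepsilon)\to-\frac1{(2\pi)^4}\int_{\mathbb R} i\omega\,G_0(i\omega)\,d\omega .$$
By Fubini's theorem and (4) for matrices, the right side equals $\int W(\phi(x))\,dx=\int\mathcal V(\phi(x))\,dx$. ∎
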